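\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Seven lonely runners without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lonely runner conjecture predicts that, among $k+1$ runners with
distinct constant speeds on a circular track of length one, each is at
some moment at distance at least $1/(k+1)$ from all the others. Barajas
and Serra proved it for seven runners. Their proof and the later ones
rely on computer searches. We give a short self-contained proof which
can be checked by hand. It looks at times when two runners occupy the
same position, and uses the nine ways of covering $\Z_7$ by four pairs.
\end{abstract}

\maketitle

\section{Introduction}

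Let $k+1$ runners with pairwise distinct constant speeds leave together
from one point of a circular track of length one. The \emph{Lonely
Runner Conjecture} of Wills \cite{W} and Cusick \cite{C} predicts that
each of them is at some moment at distance at least $1/(k+1)$ from all
the others. Betke and Wills \cite{BW} established it for $k=3$. Cusick
and Pomerance \cite{CP} did so for $k=4$, and Bienia et al.\
\cite{BGGST} replaced their computer-aided argument by a short one.
Bohman, Holzman and Kleitman \cite{BHK} settled $k=5$, and Renault
\cite{Re} shortened their proof. The survey \cite{PS} describes the
links with diophantine approximation, view obstruction, flows and graph
colorings.

The case $k=6$ is a theorem of Barajas and Serra \cite{BS}. Their proof
is a long case analysis on the $7$-adic valuations of the speeds and of
their differences, completed by a computer search modulo $49$ and $98$.
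Rosenfeld \cite{Ro} gave a second proof, which combines a bound of
Malikiosis, Santos and Schymura \cite{MSS} on minimal counterexamples
with a computer verification for each of nineteen primes. Computations
of this kind now reach fifteen runners \cite{Ro,T,ST,A}, and the nearly
extremal sets of six speeds have also been classified by computer
\cite{YGKB}. We know of no earlier proof for $k=6$ that avoids machine
computation. The one given here avoids it, and does not assume the
conjecture for fewer runners.

As usual, we measure speeds relative to the runner who is to become
lonely, and write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{theorem}[Barajas and Serra]\label{thm}
For every set $D$ of at most six nonzero integers there is a real
number $t$ such that $\|dt\|\ge 1/7$ for all $d\in D$.
\end{theorem}

In \cite{BS} this is phrased as the bound $\chi_r(D)\le 7$ on the
regular chromatic number. That bound says that, for infinitely many
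$N$, one can take $t\in\frac1N\Z$. It follows at once, because the
suitable times form a union of closed intervals with rational
endpoints. The passage to real speeds is recalled in
Section~\ref{sec:real}.

We keep the framework of \cite{BS}: the speeds prime to $7$ are sorted
into three classes modulo $7$, time is shifted by multiples of $1/7$,
and each class is confined to a short arithmetic progression in $\Z_7$.
Shifts of time which fix some of the runners go back at least to
\cite{BGGST}, and Renault \cite{Re} combines them with small multiples
of a given time. The hard case has five speeds prime to $7$ and one
multiple $b$ of $7$. Our new step is to take two speeds $a,a'$ of the
same class and a time which is a multiple of $1/(a-a')$. The two
runners then act as one, and we are in the much easier situation of
four speeds prime to $7$. This shows that $a-a'$ divides $2b$ or $3b$.
Hence either all these differences are at most $b$, and the time
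$1/(7b)$ has a suitable shift, or one of them is $3b/2$, $2b$ or $3b$.
These three values are excluded directly.

Sections~\ref{sec:not} and~\ref{sec:four} contain the tools, and
Sections~\ref{sec:ov} to~\ref{sec:A5} the proof.

\section{Notation and preliminary results}\label{sec:not}

A time $t$ is \emph{good} for an integer $d$ if $\|dt\|\ge 1/7$, and
good for a set if it is good for each of its elements.

Let $a$ be prime to $7$. We say that $a$ \emph{blocks} the point
$k\in\Z_7$ at time $t$ if $t-k/7$ is not good for $a$. Put $x=7at$.
Then $a$ blocks $k$ exactly when $ak$ is congruent modulo $7$ to an
integer at distance less than $1$ from $x$. So the blocked points are
the two ends of the \emph{edge}
\[
e_a(t)=a^{-1}\{\fl x,\fl x+1\}\subset\Z_7,
\]
except that only $a^{-1}x$ is blocked when $x$ is an integer. The edge
depends only on $a$ modulo $7$ and on $at$ modulo $1$. A set of
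integers prime to $7$ \emph{covers} at time $t$ if the union of its
edges at time $t$ is $\Z_7$.

An \emph{$m$-arc} of \emph{direction} $\pm u\neq0$ is an arithmetic
progression in $\Z_7$ with $m$ terms and difference $u$. There are
three directions, which we call $1$, $2$ and $3$. The edge $e_a(t)$ is
a $2$-arc of direction $\pm a^{-1}$. We write $ij$ for the edge
$\{i,j\}$. Its \emph{midpoint} is $(i+j)/2$ and its \emph{trisection
points} are $(2i+j)/3$ and $(i+2j)/3$, computed in the field $\Z_7$.
Affine bijections of $\Z_7$ respect these notions and permute the
directions.

\begin{lemma}\label{lem:edges}
Let $a$ be prime to $7$.

{\rm (i)} If $7at$ lies modulo $7$ in an interval $[y,y+w]$, where
$w$ is an integer, then $e_a(t)$ lies in the $(w+2)$-arc
$a^{-1}\{\fl y,\dots,\fl y+w+1\}$.

{\rm (ii)} If $a$ is even, then $e_a(t+1/2)=e_a(t)$. If $a$ is odd,
then $e_a(t+1/2)$ is one of the two edges which have the direction of
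$e_a(t)$ and contain its midpoint.

{\rm (iii)} The edges of $a$ at times $t$, $t+1/3$, $t+2/3$ are equal
if $3\mid a$, and pairwise disjoint otherwise.

{\rm (iv)} The ends of $e_a(t)$ can be named $\alpha$ and $\beta$ so
that $2^{-1}e_a(2t)=\{\alpha,(\alpha+\beta)/2\}$, and $3^{-1}e_a(3t)$
consists of $(2\alpha+\beta)/3$ and one of $\alpha$,
$(\alpha+2\beta)/3$. We call $\alpha$ the \emph{near end}.
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), $x=7at$ changes modulo $7$ by $0$ or by
$7/2$. In the latter case $\fl x$ changes by $3$ or $4$, and the
midpoint of $e_a(t)$ is $a^{-1}(\fl x+4)$. In (iii), any two of the
three values of $x$ differ modulo $7$ by $0$ if $3\mid a$, and by
$\pm7/3$ otherwise.

For (iv), let $j\le3$ and let $[l/j,(l+1)/j)$, $l\in\Z$, contain $x$.
Then $j^{-1}e_a(jt)$ is the image of the two endpoints of this interval
under the map $\xi\mapsto a^{-1}\xi\in\Z_7$. Take for $\alpha$ the
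image of $\fl x$ if $x-\fl x<1/2$, and that of $\fl x+1$ otherwise.
\end{proof}

The next lemma is a variant of the criteria in \cite[Section 6]{BS}.

\begin{lemma}\label{lem:arcs}
Arcs of pairwise distinct directions and of sizes $(5,2)$, $(4,4)$ or
$(3,3,2)$ cannot have union $\Z_7$.
\end{lemma}

\begin{proof}
The complement of an arc is an arc of the same direction, which settles
$(5,2)$. In the other cases we may assume that the first arc is
$R=\{2,3,4,5\}$ or its complement $\{6,0,1\}$. The only edges of
direction $2$ or $3$ in $R$ are $24$, $35$ and $25$, so $R$ contains no
$3$-arc of these directions.

For $(4,4)$, the complement of the second arc would be such a $3$-arc.
For $(3,3,2)$, the edge must lie in $R$, and the second $3$-arc must
contain the other two points of $R$. If the edge is $24$ or $35$, these
points differ by $2$, which is impossible in a $3$-arc of direction
$3$. If the edge is $25$, they differ by $1$, which is impossible in a
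$3$-arc of direction $2$.
\end{proof}

\section{Covers by four edges}\label{sec:four}

Suppose that four edges have union $\Z_7$. Then one point lies in two
of them and every other point in exactly one. In particular the edges
are distinct, and no point lies in three of them. An affine map sends
the double point to $0$ and its two neighbors to $\{1,6\}$, $\{1,2\}$
or $\{1,3\}$. The remaining four points can be paired in three ways. So
we may assume that the cover is one of the nine below. The last column
is filled in only where it is needed.
\[
\begin{array}{c|c|c|c|c}
\text{line}&\text{edges}&\text{directions}&\text{midpoints}&
\text{trisection points}\\ \hline
1&01,\ 06,\ 23,\ 45&1,1,1,1&4,3,6,1&5,3;\ \ 2,4;\ \ 0,5;\ \ 2,0\\
2&01,\ 06,\ 24,\ 35&1,1,2,2&4,3,3,4&\\
3&01,\ 06,\ 25,\ 34&1,1,3,1&4,3,0,0&\\
4&01,\ 02,\ 34,\ 56&1,2,1,1&4,1,0,2&\\
5&01,\ 02,\ 35,\ 46&1,2,2,2&4,1,4,5&5,3;\ \ 3,6;\ \ 6,2;\ \ 0,3\\
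6&01,\ 02,\ 36,\ 45&1,2,3,1&4,1,1,1&\\
7&01,\ 03,\ 24,\ 56&1,3,2,1&4,5,3,2&5,3;\ \ 1,2;\ \ 5,1;\ \ 3,1\\
8&01,\ 03,\ 25,\ 46&1,3,3,2&4,5,0,5&5,3;\ \ 1,2;\ \ 3,4;\ \ 0,3\\
9&01,\ 03,\ 26,\ 45&1,3,3,1&4,5,4,1&
\end{array}
\]

In this section $X$ is a set of four integers prime to $7$ which covers
at time $t$. The first lemma takes the place of \cite[Section 5]{BS},
where five multipliers are used.

\begin{lemma}\label{lem:123}
{\rm (i)} If $X$ also covers at time $2t$ and its edges have exactly
two directions, then three of its edges at time $t$ have the same
direction and are pairwise disjoint.

{\rm (ii)} The set $X$ does not cover at both times $2t$ and $3t$.
\end{lemma}

\begin{proof}
Suppose that $X$ covers at time $2t$. By Lemma~\ref{lem:edges}(iv),
every point which is not a midpoint is a near end. Each edge has only
one near end. Lines 2 and 6 would need five near ends, and lines 3, 4
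and 9 would need both ends of $25$, $56$ and $26$, respectively. Only
lines 1, 5, 7 and 8 remain, and (i) follows from line 5.

Suppose that $X$ covers at time $3t$ too. Then every point which is not
a trisection point is also a near end. Line 1 now needs the five near
ends $0,1,2,5,6$, and line 5 needs the six near ends $0,1,2,3,4,6$. In
line 7 the near ends of the four edges must be $1,0,4,6$, in this
order, and $(2\alpha+\beta)/3$ takes the values $3,1,1,1$. In line 8
they must be $1,3,2,6$, and $(2\alpha+\beta)/3$ takes the values
$3,2,3,3$. In both lines some point lies in three edges at time $3t$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
Suppose that the edges of $X$ have three directions, and let $p,q\in X$
be the two elements whose direction is not repeated.

{\rm (i)} The edges $e_p(t)$ and $e_q(t)$ are disjoint.

{\rm (ii)} If $X$ also covers at time $t+1/2$, then $p$ and $q$ are
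even.
\end{lemma}

\begin{proof}
We are in line 6, 7 or 8, and the edges of $p$ and $q$ are $02,36$, or
$03,24$, or $01,46$, respectively. This gives (i). By
Lemma~\ref{lem:edges}(ii), in passing to time $t+1/2$ the edge of an
even element stays, while the edge of an odd element moves as follows.
\[
\begin{array}{lllll}
\text{line 6:}&01\to34,45&\quad02\to61,13&\quad36\to51,14&\quad45\to01,12\\
\text{line 7:}&01\to34,45&\quad03\to25,51&\quad24\to13,35&\quad56\to12,23\\
\text{line 8:}&01\to34,45&\quad03\to25,51&\quad25\to40,03&\quad46\to35,50
\end{array}
\]

\emph{Line 6.} If $36$ moves, then covering $6$ and $2$ forces
$02\to61$ and $45\to12$. If $02$ moves, then covering $2$ and $0$
forces $45\to12$ and forces $01$ to stay. Either way the point $1$ lies
in three edges. So $36$ and $02$ stay.

\emph{Line 7.} Covering $6$ forces $56$ to stay. If $24$ moves, then
covering $4$ forces $01$ to move, covering $2$ forces $03\to25$, and
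$0$ is uncovered. So $24$ stays. If $03$ moves, then covering $0$
forces $01$ to stay, and $3$ is uncovered. So $03$ stays.

\emph{Line 8.} Covering $6$ forces $46$ to stay. If $01$ moves, then
covering $1$ forces $03\to51$, covering $2$ forces $25$ to stay, and
$0$ is uncovered. So $01$ stays.
\end{proof}

\section{Overview of the proof for seven runners}\label{sec:ov}

Let $D$ be a counterexample to Theorem~\ref{thm} with as few elements
as possible. We may assume that $\gcd(D)=1$. We note that
\begin{equation}\label{eq:odd}
D\text{ has at least two odd elements.}
\end{equation}
Indeed, by minimality some time $t$ is good for the even elements, and
then so is $t+1/2$. One of these two times would be good for a single
odd element.

Let $A$ be the set of elements of $D$ prime to $7$, and let
$B=D\setminus A$. Changing signs, we may assume that the elements of
$B$ are positive and that those of $A$ are congruent to $1$, $2$ or $4$
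modulo $7$. This splits $A$ into \emph{classes} $A_1$, $A_2$, $A_4$,
one for each direction.

Call a time \emph{admissible} if it is good for $B$. If $t$ is
admissible, then so is $t-k/7$ for every $k$. Since no time is good for
$D$,
\begin{equation}\label{eq:cover}
\text{at each admissible time, every point of $\Z_7$ is blocked by
some $a\in A$.}
\end{equation}
In particular $A$ covers at each admissible time. Since $A\ne\emptyset$,
admissible times exist by minimality, and so $|A|\ge4$. Also
$B\neq\emptyset$, for otherwise $1/7$ is good for $D$. Hence $|A|=4$ or
$|A|=5$. Both cases start from Lemma~\ref{lem:123}(ii).

\section{The case $|A|=4$}\label{sec:A4}

Write $B=\{b_1,b_2\}$, allowing $b_1=b_2$. Let $7^l$ and $7^m$ be the
largest powers of $7$ dividing $b_1$ and $b_2$, with $l\le m$. For
$t=7^{-m-1}$ we have $b_2t\in\frac17\Z\setminus\Z$, and the same holds
for $b_1t$ if $l=m$. If $l<m$, adding to $t$ a suitable multiple of
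$7^{-l-1}$ brings $b_1t$ into $[1/7,2/7]$ modulo $1$, without changing
$b_2t$ modulo $1$. In both cases $t$, $2t$ and $3t$ are admissible,
which contradicts Lemma~\ref{lem:123}(ii).

\section{The case $|A|=5$}\label{sec:A5}

Now $B=\{b\}$, and $t$ is admissible when $\|bt\|\ge1/7$. A \emph{gap}
is a positive difference $a-a'$ of two elements of the same class. If
$(a-a')t$ is an integer, then $e_a(t)=e_{a'}(t)$. Thus, for each gap
$a-a'$,
\begin{equation}\label{eq:merge}
A\setminus\{a\}\text{ covers at each admissible multiple of }1/(a-a').
\end{equation}

\begin{lemma}\label{lem:gaps}
Every gap larger than $b$ equals $3b/2$, $2b$ or $3b$.
\end{lemma}

\begin{proof}
Let $d$ be a gap and write $d/b=n/m$ in lowest terms. As $t$ runs over
the multiples of $1/d$, the number $bt$ runs modulo $1$ over all
multiples of $1/n$. If $n\ge4$, one of these lies in $[1/7,2/7]$. Then
$t$, $2t$ and $3t$ are admissible, and \eqref{eq:merge} contradicts
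Lemma~\ref{lem:123}(ii). So $n\le3$, and the lemma follows.
\end{proof}

Put $t_0=1/(7b)$. This time is admissible, and $7at_0=a/b$. By
Lemma~\ref{lem:edges}(i), for an integer $w$,
\begin{equation}\label{eq:t0}
\text{a class with no gap above $wb$ has its edges at $t_0$ in a
$(w+2)$-arc.}
\end{equation}

\subsection{At most two nonempty classes}

By Lemma~\ref{lem:gaps} and \eqref{eq:t0}, the edges of each class at
time $t_0$ lie in a $5$-arc. So Lemma~\ref{lem:arcs} shows that no
class has four or more elements, and the classes have sizes $3$ and
$2$. It also shows that they do not both lie in $4$-arcs. Hence there
is a gap $a-a'=3b$.

Let $t=1/(3b)$. By \eqref{eq:merge}, $A\setminus\{a\}$ covers at times
$t$ and $2t$. By Lemma~\ref{lem:123}(i), it contains the whole class
$C$ of size $3$, and the edges of $C$ at time $t$ are pairwise
disjoint. So $\{a,a'\}$ is the other class.

The edges of $C$ at time $t$ do not fit in a $5$-arc, so $C$ has a gap
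larger than $b$, by Lemma~\ref{lem:edges}(i). The edges of $C$ at time
$2t$ are distinct, so $C$ has no gap $3b/2$ or $3b$. By
Lemma~\ref{lem:gaps}, its largest gap is $2b$ and the other two are at
most $b$, hence equal to $b$. Thus all gaps in $A$ are multiples of
$b$.

Now take the admissible time $1/(2b)$. For $c\in A$ put $x=7c/(2b)$ and
$n=\fl{2x}$. Then $n$ modulo $7$ depends only on the class of $c$, and
the edge of $c$ is
\[
(2c)^{-1}\{2\fl x,2\fl x+2\}\subset(2c)^{-1}\{n-1,n,n+1,n+2\}.
\]
So the edges of $A$ lie in two $4$-arcs of distinct directions. This
contradicts Lemma~\ref{lem:arcs}.

\subsection{Three nonempty classes}

One of the classes has a single element. If no gap exceeds $b$, then by
\eqref{eq:t0} the edges at time $t_0$ lie in arcs of sizes $(3,3,2)$
and distinct directions, contrary to Lemma~\ref{lem:arcs}. It remains
to exclude the three gaps of Lemma~\ref{lem:gaps}. We first look at the
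multiples of $1/6$.

\begin{lemma}\label{lem:42}
{\rm (i)} If $3\nmid b$, then $b$ is even and the elements of $A$ are
distinct modulo $21$.

{\rm (ii)} If $b$ is an odd multiple of $3$, then the elements of $A$
are distinct modulo $42$.
\end{lemma}

\begin{proof}
Consider $a\in A$ at time $j/6$, and let $\rho\in\{0,\dots,5\}$ be the
residue of $aj$ modulo $6$. If $\rho=0$, then $a$ blocks only the point
$0$. Otherwise it blocks the edge $a^{-1}\{\rho,\rho+1\}$:
\[
\begin{array}{c|ccccc}
\rho&1&2&3&4&5\\ \hline
A_1&12&23&34&45&56\\
A_4&24&46&61&13&35\\
A_2&41&15&52&26&63
\end{array}
\]
Multiplication by $2$ permutes the rows cyclically. In both parts of
the lemma the times $\pm1/6$ are admissible. The point $0$ must be
blocked then, so $A$ contains a multiple $z$ of $6$. If $b$ is odd,
then $1/2$ is admissible and all three edges of column $3$ are needed
at that time. So
\begin{equation}\label{eq:par}
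\text{if $b$ is odd, then every class contains an odd element.}
\end{equation}

(i) At the admissible time $1/3$, the four elements other than $z$
block all nonzero points using edges from columns $2$ and $4$. These
two columns form the hexagon $2,3,1,5,4,6$, and any two of their edges
from different columns meet unless they are in the same row.

Suppose that neither column is used in full. Two unused edges cannot
meet, so the unused edges are exactly the two in one row. The class of
that row contains no element except possibly $z$, so $b$ is even by
\eqref{eq:par}. The five elements block five different sets at time
$1/3$, so they are distinct modulo $21$.

Suppose that one column is used in full. Then at one of the times
$\pm1/6$ there are three elements, one in each class, with
$\rho\in\{1,4\}$. We work at that time. Let $y$ be the element of $A$
other than these three and $z$. It is impossible that every class has
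an element with $\rho=4$: then $A$ would have at most one odd element,
$b$ would be even by \eqref{eq:par}, and \eqref{eq:odd} would fail. So,
up to a cyclic permutation of the rows, the three values of $\rho$ are
$(1,1,1)$, $(1,4,4)$ or $(4,1,1)$. The points left for $y$ to block are
$\{3,5,6\}$, $\{4,5\}$ or $\{3,6\}$, respectively. The first set is too
large. The second gives every class an element with $\rho=4$. Hence the
third occurs, and $y$ is in the last row with $\rho=5$. The class of
the first row has no odd element, so $b$ is even by \eqref{eq:par}. The
values of $\rho$ modulo $3$ show that the five elements are distinct
modulo $21$.

(ii) Otherwise, by \eqref{eq:par}, the only residues of $A$ modulo $42$
are those of $z$ and of three odd elements, one in each class. At time
$1/6$ the edges of these three partition $\{1,\dots,6\}$. The edges of
column $1$ lie in $\{1,2,4\}$, those of column $5$ lie in $\{3,5,6\}$,
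and those of column $3$ have one end in each set. So one or three of
our edges come from column $3$. If only one does, say $34$, then the
others are $12$ and $56$, which are in the same row. So all three do.
Then $3$ divides every element of $D$, a contradiction.
\end{proof}

In the two cases below we fix a gap $d=a-a'$. The set
$A'=A\setminus\{a\}$ meets one class $C$ in two elements, and the other
classes in single elements $p$ and $q$. We name them so that
$q\equiv2p\pmod 7$.

\medskip
\emph{Case 1. $d=3b$ or $d=3b/2$.}

Since $21\mid d$, Lemma~\ref{lem:42}(i) gives $3\mid b$. Let $N\ge9$ be
the largest power of $3$ dividing $d$, and let $T=\{j/N:\ 3\nmid j\}$.
For $t\in T$ we have $dt\in\Z$ and $\|bt\|=1/3$. So $A'$ covers at time
$t$, and $e_p(t)\cap e_q(t)=\emptyset$ by Lemma~\ref{lem:half}(i).

Choose $t\in T$ so that the fractional part $\gamma$ of $(2p-q)t$ is
$0$ or a power of $1/3$. Write $7pt=n+\theta$ with $n\in\Z$ and
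$0\le\theta<1$. Then $7qt\equiv2n+2\theta-7\gamma\pmod 7$, so
\[
e_p(t)=q^{-1}\{2n,2n+2\},\qquad e_q(t)=q^{-1}\{2n+m,2n+m+1\},
\]
where $m=\fl{2\theta-7\gamma}\le1$. These edges meet if
$m\in\{-1,0,1\}$. Hence $2\theta<7\gamma-1$, which forces $\gamma=1/3$
and $\theta<2/3$.

As $N\ge9$, it follows that $3\mid 2p-q$. The times $t+1/3$ and $t+2/3$
therefore lie in $T$ and have the same $\gamma$, so they also have
$\theta<2/3$. If $3\nmid p$, the three values of $\theta$ would be
spaced by $1/3$, which is impossible. So $3$ divides $p$, and hence
$q$.

Since $\gcd(D)=1$ and $3$ divides $b$ and $d$, one or two elements of
$A'$ are prime to $3$. The others have the same edges at the times $t$,
$t+1/3$, $t+2/3$, and these edges miss some point. By
Lemma~\ref{lem:edges}(iii), that point is covered at no more than two
of the three times, a contradiction.

\medskip
\emph{Case 2. $d=2b$.}

By Case 1, every gap is $2b$ or at most $b$. If $b$ were odd,
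Lemma~\ref{lem:42}(i) would give $3\mid b$, and then $42\mid d$,
contrary to Lemma~\ref{lem:42}(ii). So $b$ is even. By
\eqref{eq:merge}, $A'$ covers at the times $1/(2b)$ and $1/(2b)+1/2$.
By Lemma~\ref{lem:half}(ii), $p$ and $q$ are even. Since $d$ is even,
so is every element of $A\setminus C$.

We claim that the elements of $C$ are odd and that its gaps are at most
$(|C|-1)b$. If $|C|=2$, both elements are odd by \eqref{eq:odd}. Their
edges at time $1/(2b)$ are distinct, so their gap is not $2b$, and is
at most $b$. If $|C|=3$, then $a,a'\in C$, and so
$C=\{a',a'+b,a'+2b\}$. These numbers have the same parity, so they are
odd. This proves the claim.

Both $t_0$ and $t_0+1/2$ are admissible. The numbers $7ct_0$, $c\in C$,
lie in an interval of length $|C|-1$, and adding $1/2$ to the time
translates them all by $7/2$ modulo $7$. By Lemma~\ref{lem:edges}(i),
the edges of $C$ at the two times lie in two $(|C|+1)$-arcs, the second
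being the first advanced by three or four steps. These arcs share
$|C|-2$ points. The $5-|C|$ elements of $A\setminus C$ have the same
edges at both times, and these edges miss at least $2|C|-3$ points.
Since $2|C|-3>|C|-2$, the set $A$ fails to cover at one of the two
times. This contradicts \eqref{eq:cover} and completes the proof of
Theorem~\ref{thm}. \qed

\section{Real speeds}\label{sec:real}

For completeness we deduce the statement for real speeds, following
Bohman, Holzman and Kleitman \cite[Section 4]{BHK}.

First, for a set $D$ of at most five nonzero integers there is a time
with $\|dt\|>1/7$ for all $d\in D$. Otherwise every good time is a
multiple of $1/M$, where $M=7\prod_{d\in D}|d|$, and $D\cup\{M\}$
contradicts Theorem~\ref{thm}.

Now let $v\in\R^6$ have nonzero coordinates, which we may take to be
positive. Let $V$ be the smallest rational subspace containing $v$. By
Kronecker's theorem, $\R v+\Z^6$ is dense in $V+\Z^6$. If $\dim V=1$,
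Theorem~\ref{thm} applies after rescaling. Otherwise take linearly
independent integer vectors $r,s\in V$, where $r$ has positive
coordinates. Choose $i,j$ such that $s_i/r_i<s_j/r_j$ and no ratio
$s_l/r_l$ lies strictly between them. The vector
\[
w=(r_i+r_j)s-(s_i+s_j)r\in V
\]
has nonzero integer coordinates, and $w_i=-w_j$. So there is a time $t$
with $\|w_lt\|>1/7$ for all $l$. By density, the same holds for $v$.

\end{document}
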